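\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{examples}[theorem]{Examples}

\title{A Short Proof of the Rigidity of Roe Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\v{S}pakula and Willett proved that, among bounded geometry metric spaces with property A, a space is determined up to coarse equivalence by its Roe algebra, and also by the Morita equivalence class of its uniform Roe algebra. Later work showed that property A is not needed.

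We give a short, self-contained proof. The uniform approximation theorem behind the simplest earlier proof is replaced by an estimate on single vectors, which is obtained by passing to a subsequence. One argument covers Roe algebras, uniform and stable uniform Roe algebras, and their uncompleted versions. The only assumption on the spaces is that balls are finite.
\end{abstract}

\section{Introduction}

This note gives an elementary proof that the large scale geometry of a discrete metric space can be read off from any one of its Roe algebras. Spaces will be compared in the following sense.

\begin{definition}
A map $f:X\to Y$ between metric spaces is \emph{uniformly expansive} if
$$
\sup\{d(f(x),f(x'))~|~d(x,x')\leq R\}<\infty
$$
for every $R\geq 0$. We call $X$ and $Y$ \emph{coarsely equivalent} if there are uniformly expansive maps $f:X\to Y$ and $g:Y\to X$ for which $d(x,g(f(x)))$ and $d(y,f(g(y)))$ are bounded functions of $x$ and $y$.
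\end{definition}

\begin{definition}
By a \emph{space} we mean a non-empty metric space in which every closed ball $B(x,R)$ is finite. It has \emph{bounded geometry} if moreover $\sup_x|B(x,R)|<\infty$ for every $R$.
\end{definition}

\subsection*{The rigidity theorem}

The bounded operators on $l^2(X)$ whose matrices vanish beyond some distance from the diagonal form a $*$-algebra $\C_u[X]$. Its closure is the \emph{uniform Roe algebra} $C^*_u(X)$. Taking compact operators as matrix entries, in place of scalars, gives the \emph{Roe algebra} $C^*(X)$.

\begin{theorem}\label{main}
Two spaces $X$ and $Y$ are coarsely equivalent as soon as one of the following holds:
\begin{enumerate}
\item $C^*(X)$ and $C^*(Y)$ are $*$-isomorphic;
\item $C^*_u(X)$ and $C^*_u(Y)$ are $*$-isomorphic, or just Morita equivalent;
\item $\C_u[X]$ and $\C_u[Y]$ are $*$-isomorphic.
\end{enumerate}
\end{theorem}

For bounded geometry spaces, with Yu's property A assumed in parts 1 and 2, this is the main result of \v{S}pakula and Willett \cite[Theorems 1.4 and 1.8]{SW}. They prove it for a wider class of algebras \cite[Theorems 4.1, 5.1 and 6.1]{SW}, and all three of those theorems are special cases of Theorem \ref{general} below. As in their paper, there is a consequence for groups.

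\begin{corollary}\label{groups}
Finitely generated groups $\Gamma$ and $\Lambda$ are quasi-isometric whenever $l^\infty(\Gamma)\rtimes_r\Gamma$ and $l^\infty(\Lambda)\rtimes_r\Lambda$ are Morita equivalent.
\end{corollary}

\subsection*{Earlier proofs and the present one}

The proof in \cite{SW} has three stages. The isomorphism is first implemented by a unitary $U$. Next, conjugation by $U$ is shown to respect propagation in a uniform way. Finally, one finds large matrix entries of $U$, and these define the maps $f$ and $g$.

Property A was used at the last stage. Baudier, Braga, Farah, Khukhro, Vignati and Willett \cite{BBFKVW} removed it from part 2 of the theorem by means of vector measures. Mart\'inez and Vigolo \cite{MV} removed it from part 1 by averaging over signs, and theirs is the simplest earlier proof that we know. Its last stage is very short, but its second stage is quoted from Braga and Vignati \cite[Theorems 3.4 and 3.5]{BV}, who build on the Baire category and diagonalisation arguments of Braga and Farah \cite[Section 4]{BF}. The quoted theorem provides, for all $R$ and $\epsilon$, a single $S$ such that $UTU^*$ is within $\epsilon$ of an operator of propagation at most $S$ for every contraction $T$ of propagation at most $R$, locally compact or not.

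Morita equivalence is not treated in \cite{MV}. The memoir \cite{MVmem} gives a self-contained account that includes it and covers all proper metric spaces, again using Baire-type arguments. For isomorphisms of uniform Roe algebras, Vignati \cite{V} and Zhang \cite{Z} obtain a bijective coarse equivalence. Zhang avoids Baire category, and uses a fourth moment estimate and a paving lemma instead.

Our contribution is to show that a much weaker statement, Lemma \ref{key}, suffices for the second stage, and that it has a short direct proof. We seek no uniform norm approximation of $UTU^*$. We look only at its action on the vectors $\delta_y\otimes w_0$ for one fixed $w_0$, and only for $T$ with range in one fixed copy of $l^2(X)$.

To prove a uniformity statement of this kind, one adds up a sequence of ever worse operators $T_n$ to get a single bad one. The usual difficulty is that the terms might cancel; the rearrangement argument of \cite[Lemma 3.2]{SW}, Baire category and paving are three ways of dealing with this. In our situation the vectors $U^*(\delta_y\otimes w_0)$ have almost disjoint supports along a subsequence. Once each $T_n$ is cut down to the support of its own vector, each vector sees essentially one term of the sum, and there is nothing to cancel. The restriction on the range of $T$ also keeps the argument inside the given algebras, so that the stable and algebraic cases need no separate treatment.

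\begin{remarks}
\begin{itemize}
\item The other ingredients are borrowed, although we prove them all. Lemma \ref{spatial} is \cite[Lemma 3.1]{SW}, credited there to Voigt, with a standard proof. The averaging in Lemma \ref{signs} is the idea of \cite[Lemma 3.1 and Proposition 3.2]{MV}. The use of a rank one operator in Lemma \ref{control} follows \cite[Lemma 4.5]{SW} and \cite[Lemma 2.13]{MV}. The method in Lemma \ref{key} is the classical `gliding hump', and local compactness enters it much as it does in the proof of \cite[Theorem 4.1]{SW}.
\item It is the proof, and not the statement, of Theorem \ref{main} that is offered as new: see \cite[Theorem A]{MVmem} for rigidity without bounded geometry. The heavier methods cited above also give results that we do not address, such as the computation of outer automorphism groups.
\end{itemize}
\end{remarks}

\subsection*{Outline of the note}

Section \ref{defsec} lists the properties of the algebras that we need. Section \ref{apsec} constructs the unitary and proves the key estimate. Section \ref{cesec} builds the coarse equivalence. These three sections use only basic Hilbert space theory. Section \ref{mosec} deduces Theorem \ref{main} and Corollary \ref{groups}.

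\section{Definitions and notation}\label{defsec}

Inner products are linear in the second variable, and $\theta_{\alpha,\beta}$ is the operator $\zeta\mapsto\langle\beta,\zeta\rangle\alpha$.

Let $X$ be a space and $\h$ a non-zero separable Hilbert space. We work on $l^2(X,\h)=l^2(X)\otimes\h$, and write $\chi_F$ for the projection onto the functions supported in $F\subseteq X$. The part of a vector $\zeta$ that lies far from a point $x$ is measured by the seminorm
$$
\|\zeta\|_{x,S}:=\|\chi_{X\setminus B(x,S)}\zeta\|,
$$
which is at most $\|\zeta\|$ and decreases to zero as $S\to\infty$.

A bounded operator $T$ has matrix entries $T_{xx'}\in\B(\h)$. It has \emph{propagation at most $R$} if $T_{xx'}=0$ whenever $d(x,x')>R$, and it is \emph{locally compact} if all its entries are compact. Let $C^*(X,\h)$ be the norm closure of the locally compact operators of finite propagation. This is $C^*_u(X)$ when $\h=\C$, and $C^*(X)$ when $\h$ is infinite dimensional.

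Fix a unit vector $v_0\in\h$, and let $p_X$ be the projection onto $l^2(X)\otimes v_0$. Every $a\in C^*(X,\h)$ satisfies
\begin{gather}
\chi_Fa\text{ is compact for every finite }F\subseteq X,\label{compact}\\
\sup_{x\in X}\|a(\delta_x\otimes v_0)\|_{x,S}\to0\quad\text{as }S\to\infty.\label{decay}
\end{gather}
Indeed, both properties are clear for locally compact operators of finite propagation, and both pass to norm limits.

\begin{definition}\label{adm}
Let $\T_R$ be the set of contractions $T$ on $l^2(X,\h)$ of propagation at most $R$ such that $T=p_XT$. A $*$-subalgebra $A$ of $C^*(X,\h)$, closed or not, is an \emph{admissible algebra over $X$} if
\begin{itemize}
\item it contains $p_X$ and all the operators $\theta_{\delta_x\otimes v,\,\delta_{x'}\otimes v'}$;
\item it contains $Ta$ whenever $a\in A$ and $T\in\T_R$ for some $R$.
\end{itemize}
\end{definition}

The closure of an admissible algebra is admissible. The definition includes all the algebras considered in \cite{SW}.

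\begin{examples}\label{examples}
\begin{enumerate}
\item The \emph{algebraic Roe-type algebras} of \cite[Section 2]{SW} are the $*$-algebras of locally compact, finite propagation operators that include every finite propagation operator with entries of uniformly bounded rank. Their closures are the \emph{Roe-type algebras}. All of these are admissible, since the entries of $p_X$, of $\theta_{\delta_x\otimes v,\,\delta_{x'}\otimes v'}$ and of any $T\in\T_R$ have rank at most one. This covers $\C_u[X]$, $C^*_u(X)$ and $C^*(X)$.
\item For $\h$ infinite dimensional, let $\C_s[X]$ be the union of the algebras $\C_u[X]\otimes\B(E)$ over all finite dimensional subspaces $E\subseteq\h$. Its closure is the \emph{stable uniform Roe algebra} $C^*_s(X)=C^*_u(X)\otimes\K(\h)$. Both are admissible. The first condition is clear. For the second, if $a\in\C_u[X]\otimes\B(E)$ and $T\in\T_R$, then $Ta\in\C_u[X]\otimes\B(E+\C v_0)$.
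\end{enumerate}
\end{examples}

\section{Analytic preliminaries}\label{apsec}

In this section and the next, $A_X\subseteq C^*(X,\h_X)$ and $A_Y\subseteq C^*(Y,\h_Y)$ are admissible algebras, with fixed unit vectors $v_0\in\h_X$ and $w_0\in\h_Y$, and $\phi:A_X\to A_Y$ is a $*$-isomorphism. The sets $\T_R$ refer to $X$.

\begin{lemma}\label{spatial}
There is a unitary $U:l^2(X,\h_X)\to l^2(Y,\h_Y)$ with $\phi(a)=UaU^*$ for all $a\in A_X$.
\end{lemma}

\begin{proof}
Take any $x\in X$, and put $\zeta=\delta_x\otimes v_0$ and $e=\theta_{\zeta,\zeta}$. As $eA_Xe=\C e$, the non-zero projection $e'=\phi(e)$ satisfies $e'A_Ye'=\C e'$. Choose $\beta=\delta_y\otimes w$ with $e'\beta\neq0$. Then $\theta_{e'\beta,e'\beta}=e'\theta_{\beta,\beta}e'$ is a multiple of $e'$, so $e'=\theta_{\zeta',\zeta'}$ with $\zeta'=e'\beta/\|e'\beta\|$.

Applying $\phi$ to the identity $ea^*ae=\|a\zeta\|^2e$ gives $\|\phi(a)\zeta'\|=\|a\zeta\|$. Hence $a\zeta\mapsto\phi(a)\zeta'$ is a well-defined linear isometry from $A_X\zeta$ onto $A_Y\zeta'$. Both subspaces are dense, by the first condition in Definition \ref{adm}, so the isometry extends to a unitary $U$. The equality $Ua=\phi(a)U$ holds on $A_X\zeta$, and therefore everywhere.
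\end{proof}

Fix such a $U$. The rest of the proof concerns the unit vectors
$$
\eta_x:=U(\delta_x\otimes v_0)\quad(x\in X),\qquad \xi_y:=U^*(\delta_y\otimes w_0)\quad(y\in Y).
$$
Replacing $\phi$ by $\phi^{-1}$ exchanges the two families, so each statement below has a symmetric counterpart. Here is the key estimate.

\begin{lemma}\label{key}
For every $R\geq0$ there is $S\geq0$ such that
$$
\|UT\xi_y\|_{y,S}<\tfrac14\quad\text{for all }y\in Y\text{ and }T\in\T_R.
$$
\end{lemma}

\begin{proof}
Otherwise there are $y_n\in Y$, $T_n\in\T_R$ and $S_n\to\infty$ with
\begin{equation}\label{bad}
\|UT_n\xi_{y_n}\|_{y_n,S_n}\geq\tfrac14\quad\text{for all }n.
\end{equation}

No point $y$ occurs infinitely often among the $y_n$. To see this, choose a finite set $F$ with $\|\chi_{X\setminus F}\xi_y\|<1/8$. The vectors $UT_n\chi_F\xi_y$ lie in the unit ball of the finite dimensional space $\operatorname{span}\{\eta_x~|~d(x,F)\leq R\}$, and on that ball $\|\cdot\|_{y,S_n}$ tends to zero uniformly. Thus $\|UT_n\xi_y\|_{y,S_n}<1/4$ for all large $n$.

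We may therefore assume that the $y_n$ are distinct, so that the $\xi_{y_n}$ are orthonormal. They are fixed by $q:=\phi^{-1}(p_Y)=U^*p_YU$, which lies in $A_X$. By line \eqref{compact},
$$
\|\chi_F\xi_{y_n}\|=\|\chi_Fq\,\xi_{y_n}\|\to0\quad\text{for every finite }F\subseteq X.
$$
After passing to a subsequence, we can thus find finite sets $F_n\subseteq X$, pairwise more than $2R$ apart, such that
$$
\|\chi_{X\setminus F_n}\xi_{y_n}\|<1/n.
$$
Indeed, given $F_1,\dots,F_{n-1}$, the closed $2R$-neighbourhood of their union is finite. Take as the next term a vector whose restriction to this neighbourhood has norm less than $1/n$, and take for $F_n$ a large enough finite subset of the complement.

The $R$-neighbourhoods of the $F_n$ are disjoint, so the operators $T_n\chi_{F_n}$ have orthogonal ranges as well as orthogonal supports. Their strong sum
$$
T:=\sum_nT_n\chi_{F_n}
$$
therefore belongs to $\T_R$. Since $(T-T_n)\chi_{F_n}=0$, we have $\|(T-T_n)\xi_{y_n}\|\leq2/n$. Moreover $Tq\in A_X$ by admissibility, and $UT\xi_{y_n}=\phi(Tq)(\delta_{y_n}\otimes w_0)$. Hence
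$$
\|UT_n\xi_{y_n}\|_{y_n,S_n}\leq\frac2n+\|\phi(Tq)(\delta_{y_n}\otimes w_0)\|_{y_n,S_n}.
$$
The right hand side tends to zero by line \eqref{decay}, applied to the single operator $\phi(Tq)\in A_Y$. This contradicts line \eqref{bad}.
\end{proof}

\section{Isomorphisms and coarse equivalences}\label{cesec}

We can now prove rigidity for all admissible algebras at once.

\begin{theorem}\label{general}
If an admissible algebra over a space $X$ is $*$-isomorphic to an admissible algebra over a space $Y$, then $X$ and $Y$ are coarsely equivalent.
\end{theorem}

We keep the notation of Section \ref{apsec} and apply Lemma \ref{key} twice: to diagonal operators in order to find the maps, and to rank one operators in order to control them.

\begin{lemma}\label{signs}
There are $S_0\geq0$ and maps $f:X\to Y$ and $g:Y\to X$ such that
$$
\|\eta_{g(y)}\|_{y,S_0}<\tfrac12\quad\text{and}\quad\|\xi_{f(x)}\|_{x,S_0}<\tfrac12\qquad\text{for all }x\in X,\ y\in Y.
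$$
\end{lemma}

\begin{proof}
Let $S_0$ be given by Lemma \ref{key} for $R=0$, and fix $y\in Y$. Write $\xi_y=\sum_xc_x\,\delta_x\otimes v_x$ with $c_x\geq0$ and $\|v_x\|=1$, and choose a finite set $F$ with $\sum_{x\in F}c_x^2\geq1/4$. For any signs $s\in\{\pm1\}^F$, the operator
$$
T_s:=\sum_{x\in F}s_x\,\theta_{\delta_x\otimes v_0,\,\delta_x\otimes v_x}
$$
lies in $\T_0$, and $UT_s\xi_y=\sum_{x\in F}s_xc_x\eta_x$. Averaging over $s$ removes the cross terms from the squared seminorm, so
$$
\sum_{x\in F}c_x^2\,\|\eta_x\|_{y,S_0}^2=2^{-|F|}\sum_s\|UT_s\xi_y\|_{y,S_0}^2<\frac1{16}.
$$
Hence $\|\eta_x\|_{y,S_0}<1/2$ for some $x\in F$, which we call $g(y)$. The map $f$ is obtained symmetrically, increasing $S_0$ if necessary.
\end{proof}

\begin{lemma}\label{control}
For every $R\geq0$ there is $S(R)\geq 0$ such that
$$
\|\eta_{x'}\|_{f(x),S(R)}<\tfrac12\quad\text{whenever }d(x,x')\leq R.
$$
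\end{lemma}

\begin{proof}
Let $S(R)$ be given by Lemma \ref{key} for $R+S_0$, and suppose that $d(x,x')\leq R$. By Lemma \ref{signs}, the vector $\zeta=\chi_{B(x,S_0)}\xi_{f(x)}$ satisfies $3/4<\|\zeta\|^2\leq 1$. The operator $T=\theta_{\delta_{x'}\otimes v_0,\,\zeta}$ lies in $\T_{R+S_0}$, and $UT\xi_{f(x)}=\|\zeta\|^2\eta_{x'}$. Therefore $\|\eta_{x'}\|_{f(x),S(R)}<\frac43\cdot\frac14<\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Suppose that a unit vector $\eta$ satisfies $\|\eta\|_{y,S}<1/2$ and $\|\eta\|_{y',S'}<1/2$. Then the complements of $B(y,S)$ and $B(y',S')$ cannot cover $Y$, so the balls meet and $d(y,y')\leq S+S'$.

If $d(x,x')\leq R$, apply this to $\eta_{x'}$, using Lemma \ref{control} for the pairs $(x,x')$ and $(x',x')$. We get
$$
d(f(x),f(x'))\leq2S(R),
$$
so $f$ is uniformly expansive. If $y\in Y$, apply it to $\eta_{g(y)}$, using Lemma \ref{signs} and then Lemma \ref{control} for the pair $(g(y),g(y))$. We get
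$$
d(y,f(g(y)))\leq S_0+S(0).
$$
By symmetry, $g$ is uniformly expansive and $d(x,g(f(x)))$ is bounded.
\end{proof}

\section{Morita equivalence and crossed products}\label{mosec}

It remains to translate the statements of the introduction into isomorphisms of admissible algebras. We do this as in \cite[Section 6]{SW}.

\begin{proof}[Proof of Theorem \ref{main}]
Parts 1 and 3 follow from Theorem \ref{general} and the first of Examples \ref{examples}. For part 2, recall that two $C^*$-algebras with countable approximate units are (strongly) Morita equivalent if and only if they become $*$-isomorphic after tensoring with the compact operators on $l^2(\mathbb{N})$ \cite[Theorem 1.2]{BGR}. Uniform Roe algebras are unital, so $C^*_s(X)\cong C^*_s(Y)$. Theorem \ref{general} applies by the second of Examples \ref{examples}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{groups}]
The crossed product $l^\infty(\Gamma)\rtimes_r\Gamma$ is $*$-isomorphic to the uniform Roe algebra of $\Gamma$ with a word metric \cite[Proposition 5.1.3]{BO}, and likewise for $\Lambda$. By Theorem \ref{main}, the two groups are coarsely equivalent. A uniformly expansive map is Lipschitz when its domain carries a word metric, so the coarse equivalence is a quasi-isometry.
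\end{proof}

\end{document}
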